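\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumitem,setspace,titlesec}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem*{excont}{Example 1 (continued)}
\newtheorem{rmk}{Remark}

\titleformat*{\section}{\bfseries\centering}
\titleformat*{\subsection}{\bfseries\centering}

\newcommand{\W}{\Omega}
\newcommand{\Sg}{\Sigma}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\succcurlyeq}
\newcommand{\exend}{\hfill$\blacksquare$}

\begin{document}
\onehalfspacing

\title{\textsc{Unforeseen Evidence on Arbitrary State Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent I characterize \emph{extended Bayesianism}, Piermont's rule for conditioning on events of which a decision maker was unaware, on every measurable state space. The rule holds if and only if surprise is bounded and each preference reversal can be traced to a ruled out event that is \emph{tangible}, a property of ex-ante betting behavior. The conditions known for countable spaces do not suffice, even when the prior can be extended, and I determine the spaces on which they do. No axioms that quantify over countably many acts, events and states at a time can characterize the rule. I also treat infinite horizons and continuous time.

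\bigskip
\noindent\emph{Key words: extended Bayesianism; growing awareness; extension of measures; countable additivity.}
\end{abstract}

\section{Unforeseen Evidence Beyond Countable Spaces}

A decision maker (DM) who discovers a new distinction often learns a fact along with it. She cannot condition her prior on this fact, because the prior assigns it no probability. \citet{P} proposes that she act as though she first extended the prior to the new events and then conditioned the extension. He calls this rule \emph{extended Bayesianism} (EB). He characterizes it by betting behavior when the state space is finite (his Theorem 3), and by a condition on beliefs, \emph{bounded commensurability}, when it is countable (his Theorem 4). Beyond that he meets an obstacle: a measure need not extend to a finer $\sigma$-algebra, and he finds no economic meaning in the known criteria for when it does. This paper characterizes EB, by beliefs and by behavior, with no assumption on the state space.

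\begin{ex}
An engineer holds a uniform belief about the grade $\theta\in[0,1]$ of an ore deposit. A surveyor explains that deposits also differ in their depth $z\in[0,1]$, which she had never considered, and reports that $z\le2\theta$. The report excludes no depth when $\theta\geq\frac12$. One therefore expects her new density for $\theta$ to be flat on $[\frac12,1]$ and no higher elsewhere. \exend
\end{ex}

The reasoning in the example is that an event can lose ground only if some of its probability lay on a part that has been ruled out. Piermont's axiom, \emph{extension consistency}, says this about bets. On a countable space, any ruled out part of positive outer measure can carry the lost probability. In general it may be unable to carry any countably additive probability compatible with the prior.

The events that can carry such probability are recognizable from the DM's initial bets. Imagine an inquiry which, if $G$ is true, confirms $G$ after finitely many days. A DM who takes $G$ seriously should be able to name a day by which the inquiry has a fair chance of success, and the days she names for different inquiries should fit together. Call $G$ \emph{tangible} if she can set deadlines so that, for every finite list of inquiries, she would pay a fixed positive price to bet on anything implied by most of them succeeding on time.

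The main result, Theorem \ref{t:main}, is that EB is equivalent to two axioms. The first bounds how far the value of a bet can rise. The second allows a preference reversal only when the losing event contains a tangible event that has been ruled out.

One would prefer a criterion that does not ask for a whole system of deadlines. \citet[Section 4]{P} states that bounded commensurability suffices whenever the prior has some extension to the new events. Example \ref{e:meager} shows that this is not so. What that condition characterizes in general is a finitely additive version of EB (Theorem \ref{t:fa}). It characterizes EB itself exactly on a class of spaces that I identify, and which covers countably generated awareness on standard Borel spaces (Theorem \ref{t:reg}). Nor can other axioms of the usual kind do better: there are two DMs, only one of whom satisfies EB, who agree on every axiom that quantifies over countably many objects at a time (Theorem \ref{t:imp}).

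Section \ref{s:model} defines tangibility and characterizes EB by beliefs. Section \ref{s:bets} gives the behavioral characterization, and Section \ref{s:reach} examines the simpler criteria. Section \ref{s:time} allows infinitely many dates, and Section \ref{s:lit} discusses earlier work. Appendix \ref{s:app} proves the impossibility theorem.

\section{Witnesses and Tangible Events}\label{s:model}

Let $\W$ be any non-empty set and let $\Sg_0\subseteq\Sg_1$ be $\sigma$-algebras on it, the events the DM is aware of at times 0 and 1. Her belief at time $t$ is a probability $\pi_t$ on $\Sg_t$. Measures are finite, non-negative and countably additive unless I say otherwise. A measure is \emph{concentrated} on $G$ if it vanishes on $G^c$. The outer measure of $G$ is $\pi_0^*(G)=\inf\{\pi_0(F)\mid G\subseteq F\in\Sg_0\}$. The infimum is attained, and an event attaining it is a \emph{hull} of $G$. If $H$ is a hull of $G$, every $\Sg_0$-event inside $H\setminus G$ is $\pi_0$-null.

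A posterior need not have a support, so I describe the evidence by the family $\Nn\subseteq\Sg_1$ of \emph{ruled out} events. If the modeler observes the evidence, an event $S\in\Sg_1$ with $\pi_1(S)=1$, then $\Nn$ consists of the events disjoint from $S$. If the evidence is unobserved, $\Nn$ consists of all $\pi_1$-null events. Either way, $\Nn$ is closed under countable unions and measurable subsets. When there is a smallest event $S_1$ of posterior probability one, as in \citet{P}, the second case is the first with $S=S_1$.

\begin{definition}
The pair $(\pi_0,\pi_1)$ satisfies \emph{extended Bayesianism} if there are a probability $\bar\pi$ on $\Sg_1$, called a \emph{witness}, and an event $S$ with $S^c\in\Nn$ such that
\begin{enumerate}[leftmargin=3.5em]
\item[\textsc{eb1}] $\bar\pi=\pi_0$ on $\Sg_0$, and
\item[\textsc{eb2}] $\bar\pi(S)>0$ and $\pi_1=\bar\pi(\,\cdot\mid S)$.\footnote{Piermont's definition leaves $\pi_1$ free when $\pi_0^*(S)=0$. His characterizations exclude that case, and I build the exclusion into the definition.}
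\end{enumerate}
\end{definition}

When the evidence is observed, $S$ can be taken to be that evidence, since the two differ by a $\bar\pi$-null set.

\begin{rmk}\label{r:res}
Let $\beta>0$. There is a witness with $\bar\pi(S)=\beta$ if and only if the \emph{residual} $r_\beta=\pi_0-\beta\pi_1|_{\Sg_0}$ is non-negative and extends to a measure $\nu$ on $\Sg_1$ concentrated on some $G\in\Nn$. Given a witness, take $\nu=\bar\pi(\,\cdot\cap S^c)$. Given $\nu$, take $\bar\pi=\beta\pi_1+\nu$ and $S=G^c$.
\end{rmk}

\subsection{Deadlines}

An \emph{inquiry} into $G\in\Sg_1$ is an increasing sequence $A=(A_1,A_2,\dots)$ in $\Sg_1$ whose union is $G$. Read $A_n$ as ``$G$ is confirmed by day $n$.'' A \emph{deadline rule} $d$ assigns a day $d(A)$ to each inquiry into $G$; write $A_d$ for $A_{d(A)}$. The \emph{majority event} of a finite list $A^1,\dots,A^k$ of inquiries, with repetitions allowed, is the set of states lying in $A^i_d$ for more than half of the indices $i$.

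\begin{definition}
An event $G\in\Sg_1$ is \emph{tangible} if there are a deadline rule and a $\delta>0$ such that $\pi_0^*(M)\ge\delta$ for every majority event $M$.
\end{definition}

The definition mentions no probability other than $\pi_0$. The next lemma gives its meaning.

\begin{lem}\label{l:tan}
$G$ is tangible if and only if there is a non-zero measure $\nu$ on $\Sg_1$, concentrated on $G$, with $\nu\le\pi_0$ on $\Sg_0$.
\end{lem}

\begin{proof}
For a list of inquiries write $h=\frac1k\sum_i 1_{A^i_d}$, so that its majority event is $M=\{h>\frac12\}$.

Given $\nu$, let $m=\nu(G)$ and choose deadlines with $\nu(G\setminus A_d)\le m/4$. Then $\int_G(1-h)\,d\nu\le m/4$, while $1-h\ge\frac12$ on $G\setminus M$. Hence $\nu(G\setminus M)\le m/2$ and $\pi_0^*(M)\ge\nu(M)\ge m/2$.

Conversely, let $d$ and $\delta$ be as in the definition. For simple $\Sg_1$-measurable $f$ put
\[
p(f)=\inf\Big\{\textstyle\int g\,d\pi_0 \;\Big|\; g\ge f,\ g\text{ simple and $\Sg_0$-measurable}\Big\}.
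\]
This functional is sublinear and continuous in the supremum norm. If $g\ge h$, then $g\geq0$ and $\{g>\frac12\}\supseteq M$, so $p(h)\ge\delta/2$. By continuity, $p\ge\delta/2$ on the convex hull $C$ of the indicators $1_{A_d}$.

The theorem of \citet{MO} states that, for a sublinear $p$ and a non-empty convex set $C$, there is a linear $L\le p$ with $\inf_CL=\inf_Cp$. Put $\mu(E)=L(1_E)$. Then $\mu$ is finitely additive, and it is non-negative because $L(-1_E)\le p(-1_E)\le0$. Also $\mu\le\pi_0$ on $\Sg_0$, and $\mu(A_d)\ge\delta/2$ for every inquiry. Define
\[
\nu(E)=\inf\Big\{\textstyle\sum_n\mu(P_n)\;\Big|\;(P_n)\text{ a countable $\Sg_1$-partition of }E\cap G\Big\}.
\]
Combining partitions shows that $\nu$ is countably subadditive. Splitting each cell of a partition shows that $\nu(E\cup E')\ge\nu(E)+\nu(E')$ for disjoint $E,E'$. So $\nu$ is a measure, it is concentrated on $G$, and $\nu\le\mu$. The partial unions of any countable partition of $G$ form an inquiry, so $\nu(G)\ge\delta/2$.
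\end{proof}

Following Piermont, call $G\in\Nn$ \emph{discarded} if $\pi_0^*(G)>0$. Call $E\in\Sg_0$ \emph{intact} if it contains no discarded event, and \emph{secure} if it contains no tangible member of $\Nn$. Tangible events have positive outer measure, so intact events are secure. The next lemma holds for any non-empty $\Nn\subseteq\Sg_1$ closed under countable unions and measurable subsets.

\begin{lem}\label{l:ext}
Let $r\le\pi_0$ be a measure on $\Sg_0$. Then $r$ extends to a measure on $\Sg_1$ concentrated on a member of $\Nn$ if and only if $r$ vanishes on every secure event.
\end{lem}

\begin{proof}
Let $\nu$ be such an extension, concentrated on $G\in\Nn$. If $r(E)>0$, then Lemma \ref{l:tan} applied to $\nu(\,\cdot\cap E)$ shows that $E\cap G$ is tangible, so $E$ is not secure.

For the converse, call $K\in\Sg_0$ \emph{movable} if $\pi_0(\,\cdot\cap K)$ extends to a measure on $\Sg_1$ concentrated on a member of $\Nn$. Restricting and adding extensions shows that the movable events are closed under $\Sg_0$-subsets and countable disjoint unions, and hence under all countable unions. So there is a movable $K$ of greatest probability. Let $\nu$ be the corresponding extension.

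I claim that $K^c$ is secure. If it is not, Lemma \ref{l:tan} provides a non-zero $\nu'$, concentrated on a member of $\Nn$ inside $K^c$, with $\nu'\le\pi_0$ on $\Sg_0$. Let $\varphi$ be a $\Sg_0$-measurable density of $\nu'|_{\Sg_0}$ with respect to $\pi_0$, chosen to vanish on $K$, and let $K'=\{\varphi>0\}$. Then $\pi_0(K')>0$, and the measure with density $1_{K'}/\varphi$ with respect to $\nu'$ extends $\pi_0(\,\cdot\cap K')$. Thus $K\cup K'$ is movable, contrary to the choice of $K$.

Hence $r(K^c)=0$. Let $\psi=dr/d\pi_0$. The measure with density $\psi$ with respect to $\nu$ gives each $F\in\Sg_0$ the mass $\int_{F\cap K}\psi\,d\pi_0=r(F)$, so it is the required extension.
\end{proof}

\subsection{Conditions on Beliefs}

Let $\rho\in[0,1]$ be the largest number with $\pi_0\ge\rho\pi_1$ on $\Sg_0$, that is,
\[
\rho=\inf\{\pi_0(F)/\pi_1(F)\mid F\in\Sg_0,\ \pi_1(F)>0\}.
\]

\begin{definition}
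Say that $\pi_1$ is \emph{firmly commensurate} to $\pi_0$ if
\begin{enumerate}[leftmargin=3.5em]
\item[\textsc{f1}] $\rho>0$, and
\item[\textsc{f2}] $\pi_0(E)\pi_1(F)\le\pi_1(E)\pi_0(F)$ for all $E,F\in\Sg_0$ with $E$ secure.
\end{enumerate}
Say that it is \emph{boundedly commensurate} if the same holds with ``intact'' in place of ``secure.''
\end{definition}

With observed evidence $S$, the second notion is Piermont's. His conditions \textsc{c1} and \textsc{c3} together say that $\rho>0$, and his \textsc{c2} is the inequality for $E\subseteq S$. An intact event differs from such an $E$ by a $\pi_0$-null event, which is also $\pi_1$-null when $\rho>0$.

\begin{rmk}\label{r:eq}
For a given $E$, the inequality in \textsc{f2} holds for all $F$ if and only if $\pi_0(E)=\rho\pi_1(E)$. Indeed, dividing by $\pi_1(F)$ and taking the infimum gives $\pi_0(E)\le\rho\pi_1(E)$, and the reverse inequality always holds. The converse follows from $\rho\pi_1(F)\le\pi_0(F)$.
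\end{rmk}

\begin{thm}\label{t:belief}
On any state space, $(\pi_0,\pi_1)$ satisfies EB if and only if $\pi_1$ is firmly commensurate to $\pi_0$. In that case, the probabilities $\bar\pi(S)$ that witnesses assign to the evidence form the interval $(0,\rho]$ if every secure event is $\pi_0$-null, and the single point $\rho$ otherwise.
\end{thm}

\begin{proof}
By Remark \ref{r:res} and Lemma \ref{l:ext}, there is a witness with $\bar\pi(S)=\beta$ if and only if
\begin{equation}\label{e:beta}
0<\beta\le\rho\quad\text{and}\quad\pi_0(E)=\beta\pi_1(E)\ \text{ for every secure }E.
\end{equation}
If some $\beta$ satisfies \eqref{e:beta}, then so does $\rho$, because $\rho\pi_1(E)\le\pi_0(E)=\beta\pi_1(E)\le\rho\pi_1(E)$ for secure $E$. By Remark \ref{r:eq}, $\rho$ satisfies \eqref{e:beta} exactly when $\pi_1$ is firmly commensurate. Suppose it is. If all secure events are $\pi_0$-null, they are also $\pi_1$-null, and every $\beta\in(0,\rho]$ satisfies \eqref{e:beta}. Otherwise a non-null secure event forces $\beta=\rho$.
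\end{proof}

\section{A Characterization by Bets}\label{s:bets}

The choice environment is Piermont's. Prizes lie in a convex set $X$ with worst element $w$. A time $t$ act is a $\Sg_t$-measurable function from $\W$ to $X$ with finitely many values, and the bet $x_E$ pays $x$ on $E$ and $w$ elsewhere. The preference $\s_t$ ranks time $t$ acts by $\int u(f)\,d\pi_t$, where $u\ge0$ is continuous and non-constant, is the same at both dates, and has $u(w)=0$. Since $u(X)$ is an interval, I rescale so that $[0,1]\subseteq u(X)$.

Tangibility can be read from $\s_0$. An event is tangible if and only if there are a deadline rule and prizes $x,z\succ_0w$ such that $x_F\s_0z$ whenever $F\in\Sg_0$ contains a majority event. Likewise, the $\pi_1$-null events are those $G$ with $x_G\sim_1w$ for all $x$.

\begin{definition}
The pair $(\s_0,\s_1)$ has \emph{bounded surprise} if there are prizes $x,y\succ_0w$ such that, for all $F\in\Sg_0$ and $z\in X$, $x_F\s_1z$ implies $y_F\s_0z$.
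\end{definition}

So there is one pair of stakes that works for every old event: the posterior bet at the first stake is never worth more than the prior bet at the second.

\begin{definition}
The pair $(\s_0,\s_1)$ is \emph{firmly extension consistent} if, for all $x,y\in X$ and $E,F\in\Sg_0$,
\[
x_E\s_0y_F\ \text{ and }\ y_F\succ_1x_E\quad\Longrightarrow\quad E\text{ contains a tangible ruled out event.}
\]
\end{definition}

Piermont's \emph{extension consistency} is the same requirement with the weaker conclusion that $E$ contains a discarded event.

\begin{thm}\label{t:main}
For any state space and any $\sigma$-algebras $\Sg_0\subseteq\Sg_1$, the following are equivalent:
\begin{enumerate}
\item $(\pi_0,\pi_1)$ satisfies EB;
\item $(\s_0,\s_1)$ has bounded surprise and is firmly extension consistent;
\item $\pi_1$ is firmly commensurate to $\pi_0$.
\end{enumerate}
\end{thm}

\begin{proof}
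Assume (1), and take $\beta$ satisfying \eqref{e:beta}. Since $\pi_0\ge\beta\pi_1$ on $\Sg_0$, prizes with utilities $\beta$ and $1$ show that surprise is bounded. Now let $E$ be secure and $x_E\s_0y_F$. Then
\[
\beta u(x)\pi_1(E)=u(x)\pi_0(E)\ge u(y)\pi_0(F)\ge\beta u(y)\pi_1(F),
\]
so $x_E\s_1y_F$. This proves (2).

Assume (2), and let $x,y$ be the prizes given by bounded surprise. For $F\in\Sg_0$ choose $z$ with $u(z)=u(x)\pi_1(F)$. Then $u(y)\pi_0(F)\ge u(x)\pi_1(F)$, so $\rho\ge u(x)/u(y)>0$. Next, for secure $E$ and any $F\in\Sg_0$, choose prizes with $u(x')=\pi_0(F)$ and $u(y')=\pi_0(E)$. Then $x'_E\sim_0y'_F$, so $x'_E\s_1y'_F$, which is the inequality in \textsc{f2}. This proves (3).

Finally, (3) implies (1) by Theorem \ref{t:belief}.
\end{proof}

\section{The Reach of Simpler Criteria}\label{s:reach}

Can tangibility be dispensed with if the prior is known to extend? The next example shows that it cannot. Its $\sigma$-algebra adapts a construction of Marczewski, reported in \citet{MRR}.

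\begin{ex}\label{e:meager}
Let $I=[0,1]$, $a=2$ and $b=3$, and let $\Sg_1$ be the Borel sets of $\W=I\cup\{a,b\}$. Let $\Sg_0$ consist of the Borel sets $F$ such that either $F\cap I$ is meager and $a\notin F$, or $I\setminus F$ is meager and $a\in F$.\footnote{This fits the topological setting suggested by Piermont. The $\sigma$-algebra $\Sg_0$ is Borel for the coarser topology consisting of $\emptyset$, $\{b\}$, and the sets $U\cup\{a\}$ and $U\cup\{a,b\}$ with $U$ open and dense in $I$.} Writing $\delta_\omega$ for a point mass, put
\begin{equation}\label{e:two}
\pi_0=\big(\tfrac12\delta_a+\tfrac12\delta_b\big)\big|_{\Sg_0},\qquad\pi_1=\tfrac13\delta_a+\tfrac23\delta_b.
\end{equation}
The prior visibly extends to $\Sg_1$, and the posterior has support $S=\{a,b\}$. Here $\rho=\frac34$. The only non-empty $\Sg_0$-event inside $S$ is $\{b\}$, and $\pi_0(\{b\})=\rho\pi_1(\{b\})$. So $\pi_1$ is boundedly commensurate to $\pi_0$.

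Suppose $\bar\pi$ were a witness. From $\bar\pi(\{b\})=\frac12$ we get $\bar\pi(S)=\frac34$, and so $\bar\pi(I)=\frac14$. Yet $\bar\pi$ vanishes on every meager Borel subset of $I$. In particular it vanishes on the rationals in $I$, which therefore lie in relatively open sets of arbitrarily small measure. The complements of these sets in $I$ are nowhere dense, so $\bar\pi(I)=0$. Thus EB fails. \exend
\end{ex}

It is not enough to extend the prior: the residual has to be extended \emph{onto the ruled out states}. In the example, $I$ is discarded but not tangible. If the witness is allowed to be finitely additive, this difficulty disappears.

\begin{lem}\label{l:fa}
Let $r$ be a measure on $\Sg_0$.
\begin{enumerate}[label=(\roman*)]
\item If $G\in\Sg_1$ and $r$ vanishes on each $\Sg_0$-event disjoint from $G$, then $F\cap G\mapsto r(F)$ is a measure on $\{F\cap G\mid F\in\Sg_0\}$, and $r$ has a finitely additive extension to $\Sg_1$ concentrated on $G$.
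\item If $r\le\pi_0$, then $r$ has a finitely additive extension to $\Sg_1$ concentrated on a member of $\Nn$ if and only if $r$ vanishes on every intact event.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Two $\Sg_0$-events with the same trace on $G$ differ by an $r$-null event, and two with disjoint traces meet in an $r$-null event. So the set function is well defined and countably additive. By the Hahn--Banach theorem it extends to a non-negative finitely additive measure on the $\Sg_1$-subsets of $G$.

(ii) If $\nu$ is such an extension, concentrated on $G\in\Nn$, and $E$ is intact, then $r(E)=\nu(E\cap G)\le\pi_0^*(E\cap G)=0$. Conversely, since $\Nn$ is closed under countable unions, some $G\in\Nn$ has greatest outer measure. Let $H$ be a hull of $G$. For $G'\subseteq H^c$ we have $\pi_0^*(G\cup G')\geq\pi_0^*(G)+\pi_0^*(G')$, so $H^c$ is intact and $r(H^c)=0$. Every $\Sg_0$-event disjoint from $G$ meets $H$ in a $\pi_0$-null event, and is therefore $r$-null. Now apply (i).
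\end{proof}

\begin{thm}\label{t:fa}
On any state space, the following are equivalent:
\begin{enumerate}
\item some finitely additive probability on $\Sg_1$ satisfies \textsc{eb1} and \textsc{eb2};
\item $(\s_0,\s_1)$ has bounded surprise and is extension consistent;
\item $\pi_1$ is boundedly commensurate to $\pi_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Remark \ref{r:res} holds equally for finitely additive $\bar\pi$ and $\nu$. The proofs of Theorems \ref{t:belief} and \ref{t:main} therefore apply with Lemma \ref{l:fa}(ii) in place of Lemma \ref{l:ext} and ``intact'' in place of ``secure.''
\end{proof}

Call $(\Sg_0,\Sg_1)$ \emph{regular} if, for every prior on $\Sg_0$, every $\Sg_1$-event of positive outer measure is tangible.

\begin{thm}\label{t:reg}
Bounded commensurability is equivalent to EB for all priors, posteriors and observed evidence on $(\Sg_0,\Sg_1)$ if and only if $(\Sg_0,\Sg_1)$ is regular. In that case all the conditions of Theorems \ref{t:main} and \ref{t:fa} coincide, whether or not the evidence is observed. The pair is regular if either
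\begin{enumerate}[label=(\alph*)]
\item $\Sg_1$ is generated by $\Sg_0$ and a countable partition, or
\item $(\W,\Sg_1)$ is a standard Borel space and $\Sg_0$ is countably generated.
\end{enumerate}
\end{thm}

\begin{proof}
In a regular pair the secure events are the intact ones, so all the conditions coincide.

Suppose instead that, for some prior $\pi$, an event $G$ with $\pi^*(G)>0$ is not tangible. Then $\Sg_0\ne\{\emptyset,\W\}$, since otherwise a point mass in $G$ would satisfy Lemma \ref{l:tan}. So there is $F\in\Sg_0$, $F\ne\W$, such that $G'=G\cap F$ has positive outer measure. Let $H\subseteq F$ be a $\pi$-hull of $G'$, pick $b\in F^c$, and set
\[
\pi_0=\tfrac12\pi(\,\cdot\mid H)+\tfrac12\delta_b,\qquad\pi_1=\delta_b,\qquad S=\W\setminus G'.
\]
Every $\Sg_0$-event $E\subseteq S$ has $\pi(E\mid H)=0$, and hence $\pi_0(E)=\frac12\pi_1(E)$. As $F^c$ is such an event, $\rho=\frac12$, and $\pi_1$ is boundedly commensurate to $\pi_0$. A witness would have $\bar\pi(S)=\frac12$, because $F^c$ is secure and non-null. Its restriction to $G'$ would then extend $\frac12\pi(\,\cdot\mid H)$. Multiplying by $2\pi(H)$ and using Lemma \ref{l:tan}, we would find that $G$ is tangible for $\pi$. So EB fails.

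For the last claim, fix a prior $\pi_0$ and $G\in\Sg_1$ with $\pi_0^*(G)>0$.

(a) For some cell $P$ of the partition, $G'=G\cap P$ has positive outer measure. The $\sigma$-algebras $\Sg_0$ and $\Sg_1$ have the same trace on $G'$. If $H$ is a hull of $G'$, Lemma \ref{l:fa}(i) applied to $\pi_0(\,\cdot\cap H)$ gives the measure required by Lemma \ref{l:tan}.

(b) Take a Borel map $\varphi:\W\to\{0,1\}^{\mathbb N}$ generating $\Sg_0$, and let $\lambda$ be the completion of the image of $\pi_0$. The set $\varphi(G)$ is analytic, hence $\lambda$-measurable, and $\lambda(\varphi(G))\ge\pi_0^*(G)>0$. By the Jankov--von Neumann theorem there is a universally measurable $\psi:\varphi(G)\to G$ with $\varphi(\psi(y))=y$ \citep[Theorems 18.1 and 21.10]{Kec}. Put $\nu(E)=\lambda(\psi^{-1}(E))$. This measure is non-zero and concentrated on $G$, and for Borel $B$ we have $\nu(\varphi^{-1}(B))=\lambda(B\cap\varphi(G))\le\pi_0(\varphi^{-1}(B))$. Lemma \ref{l:tan} applies.
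\end{proof}

Case (a) includes every countable $\W$, so Piermont's Theorem 4 is a special case. So is his Theorem 3: on a finite space, extension consistency with $E=\emptyset$ already gives $\rho>0$. Example \ref{e:meager} shows that countable generation cannot be dropped from (b).

\begin{excont}
Case (b) applies with $\W=[0,1]^2$. The intact events are, up to null sets, the sets of grades inside $[\frac12,1]$. So EB holds if and only if the posterior distribution of $\theta$ has a density that equals some constant $c$ on $[\frac12,1]$ and is at most $c$ elsewhere. Every witness then gives the report probability $1/c$.

If the report is unobserved, all intact events are null, because some line $[0,1]\times\{z\}$ is $\pi_1$-null. EB then requires only that $\theta$ have a bounded posterior density. \exend
\end{excont}

Outside regular pairs, Theorem \ref{t:main} asks for a deadline rule, which is a single choice made for all inquiries at once. Familiar axioms are more modest. Extension consistency, bounded surprise, and the monotone continuity axiom of \citet{Arrow} quantify only over countably many states, events, acts and prizes at a time. Call any such statement a \emph{countable axiom}. It may nest its quantifiers to any depth and may use conjunctions of any size; Appendix \ref{s:app} gives the formal definition and the proof of the following result.

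\begin{thm}\label{t:imp}
There are two decision problems that satisfy exactly the same countable axioms, such that EB holds in one and fails in the other. In both, the posterior has a two-point support and the prior extends to $\Sg_1$. Hence no collection of countable axioms characterizes EB, even among DMs whose priors are known to extend.
\end{thm}

\section{Conditioning at Infinitely Many Dates}\label{s:time}

Let $T$ be a totally ordered set of dates with first element 0. At date $t$ the DM has a $\sigma$-algebra $\Sg_t$, observed evidence $S_t\in\Sg_t$, and a probability $\pi_t$ on $\Sg_t$ with $\pi_t(S_t)=1$. The $\Sg_t$ increase, the $S_t$ decrease, and $S_0=\W$. Let $\Sg$ be generated by all the $\Sg_t$. A \emph{common prior} is a probability $\mu$ on $\Sg$ such that, for every $t$, $\mu(S_t)>0$ and $\mu(\,\cdot\mid S_t)=\pi_t$ on $\Sg_t$. \citet[Theorem 5]{P} considers finitely many dates and compares consecutive ones. With infinitely many dates, pairwise comparisons are not enough.

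For $s<t$, let $\rho(s,t)$ be the largest number with $\pi_s\ge\rho(s,t)\pi_t$ on $\Sg_s$. Put
\[
B(s,t)=\inf\Big\{\prod_{i=1}^k\rho(t_{i-1},t_i)\;\Big|\;s=t_0<\dots<t_k=t\Big\},\qquad v_t=B(0,t),\qquad v_0=1.
\]
Since $\rho(q,t)\ge\rho(q,s)\rho(s,t)$ for $q<s<t$, inserting a date never raises the product. Hence $v_t=v_sB(s,t)$. One can read $-\log v_t$ as the surprise accumulated by date $t$.

Let $\A$ be the algebra generated by the events $E\cap S_t$ with $t\in T$ and $E\in\Sg_t$. Each member of $\A$ is a finite disjoint union of such events and of events $E\cap(S_s\setminus S_t)$ with $s<t$ and $E\in\Sg_s$. A finitely additive common prior with $\mu(S_t)=b_t$ satisfies
\begin{equation}\label{e:slice}
\mu(E\cap S_t)=b_t\pi_t(E),\qquad\mu\big(E\cap(S_s\setminus S_t)\big)=b_s\pi_s(E)-b_t\pi_t(E)
\end{equation}
on these events, so the numbers $b_t$ determine it on $\A$.

\begin{thm}\label{t:time}
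A finitely additive common prior exists if and only if
\begin{enumerate}[leftmargin=3.5em]
\item[\textsc{r1}] $v_t>0$ for every $t$, and
\item[\textsc{r2}] $\pi_s(E)=\rho(s,t)\pi_t(E)$ whenever $s<t$, $E\in\Sg_s$ and $E\subseteq S_t$.
\end{enumerate}
Every such prior has $\mu(S_t)\le v_t$ for all $t$, and one of them has equality for all $t$. Let $m$ be its restriction to $\A$, given by \eqref{e:slice} with $b=v$.

If $T$ has a last date, a countably additive common prior exists if and only if, in addition, $m$ is countably additive and every non-null event of $\sigma(\A)$ is tangible. Here the prior is the Carath\'eodory extension of $m$ to $\sigma(\A)$, and inquiries are drawn from $\Sg$.
\end{thm}

\begin{proof}
Let $\mu$ be a finitely additive common prior and $b_t=\mu(S_t)$. By \eqref{e:slice}, $b_s\pi_s\ge b_t\pi_t$ on $\Sg_s$, with equality on subsets of $S_t$. So $\rho(s,t)\ge b_t/b_s$, and \textsc{r2} follows as in the proof of Theorem \ref{t:belief}. Multiplying along chains gives
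\begin{equation}\label{e:B}
B(s,t)\ge b_t/b_s.
\end{equation}
In particular $v_t\ge b_t>0$.

Conversely, assume \textsc{r1} and \textsc{r2}. For $s<t$ put $r_{st}=v_s\pi_s-v_t\pi_t$ on $\Sg_s$. This is non-negative because $v_t/v_s=B(s,t)\le\rho(s,t)$. If $E\in\Sg_s$ and $E\subseteq S_t$, then \textsc{r2} applies to $E$ at each step of any chain from $s$ to $t$. Taking the infimum over chains gives $\pi_s(E)=B(s,t)\pi_t(E)$, that is, $r_{st}(E)=0$. Also $r_{st}(S_s^c)=0$. So $r_{st}$ vanishes on every $\Sg_s$-event disjoint from $S_s\setminus S_t$.

Fix dates $0=t_0<\dots<t_k$. By Lemma \ref{l:fa}(i), each $r_{t_{i-1}t_i}$ has a finitely additive extension to $\Sg$ concentrated on $S_{t_{i-1}}\setminus S_{t_i}$, and $v_{t_k}\pi_{t_k}$ has one concentrated on $S_{t_k}$. Let $\mu$ be the sum of these extensions. Telescoping gives $\mu(E\cap S_{t_j})=v_{t_j}\pi_{t_j}(E)$ for every $j$ and $E\in\Sg_{t_j}$. These are closed conditions on the set of finitely additive probabilities, which is compact in $[0,1]^\Sg$. So one $\mu$ meets them at all dates.

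Now let $T$ have a last date $\ell$. If the additional conditions hold, Lemma \ref{l:ext} with $\Nn=\Sg$ extends $m$ to a measure on $\Sg$, and this is a common prior. Conversely, let $\mu$ be a countably additive common prior, with $b_t=\mu(S_t)$. By \eqref{e:B}, the ratio $\kappa_t=b_t/v_t$ is non-increasing. Therefore
\[
b_s\pi_s-b_t\pi_t\ge\kappa_t\,r_{st}\ge\kappa_\ell\,r_{st}\quad\text{and}\quad b_t\pi_t\ge\kappa_\ell\,v_t\pi_t.
\]
By \eqref{e:slice}, $\mu\ge\kappa_\ell m$ on $\A$, where $\kappa_\ell>0$. So $m$ is countably additive, and its extension to $\sigma(\A)$ has a density with respect to $\mu|_{\sigma(\A)}$. Integrating that density against $\mu$ extends $m$ to $\Sg$. By Lemma \ref{l:tan}, every non-null event of $\sigma(\A)$ is tangible.
\end{proof}

\begin{ex}
Let $T=[0,1]$ and $\W=\{L,R\}\times[0,1]$, with second coordinate $\tau$. Let $S_t=\{\tau\ge t\}$, and let $\Sg_t$ be generated by the first coordinate and $\min(\tau,t)$. Then $\pi_t$ is described by the probability $p_t$ of $L$; suppose $p_t\in[\frac13,\frac23]$. For $s<t$, no non-empty $\Sg_s$-event lies inside $S_t$, so \textsc{r2} is vacuous. Moreover, $-\log\rho(s,t)$ lies between two positive constant multiples of $|p_t-p_s|$. Thus every finite set of dates has a common prior, but the whole path has a finitely additive one only when $p$ has bounded variation. \exend
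\end{ex}

When there is no last date, some probability may never be ruled out, and it too must be countably additive. I settle this case for $T=\{0,1,2,\dots\}$; for other horizons without a last date I have only the finitely additive result above.

Write $\rho_n=\rho(n,n+1)$. Call $E\in\Sg_n$ \emph{secure at $n$} if it contains no tangible subevent of $S_n\setminus S_{n+1}$, where the prior is $\pi_n$ and inquiries are drawn from $\Sg$. Call the date $n$ \emph{free} if every event secure at $n$ is $\pi_n$-null.

\begin{thm}\label{t:inf}
For $T=\{0,1,2,\dots\}$ and any state space, a countably additive common prior exists if and only if both of the following hold:
\begin{enumerate}
\item for every $n$, $\rho_n>0$ and $\pi_n(E)=\rho_n\pi_{n+1}(E)$ whenever $E$ is secure at $n$;
\item infinitely many dates are free, or $\prod_n\rho_n=0$, or $\lim_n\pi_n$ exists and is countably additive on $\bigcup_n\Sg_n$.
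\end{enumerate}
\end{thm}

\begin{proof}
Call $\beta>0$ \emph{feasible at $n$} if $\pi_n-\beta\pi_{n+1}$ is non-negative on $\Sg_n$ and extends to a measure on $\Sg$ concentrated on $S_n\setminus S_{n+1}$. By Lemma \ref{l:ext}, as in the proof of Theorem \ref{t:belief}, a feasible number exists exactly when (1) holds at $n$. The feasible numbers then form $(0,\rho_n]$ if $n$ is free, and $\{\rho_n\}$ otherwise.

Let $\mu$ be a common prior. By \eqref{e:slice}, $\mu(S_{n+1})/\mu(S_n)$ is feasible at $n$, which gives (1). If only finitely many dates are free and $\prod_n\rho_n>0$, then $S_\infty=\bigcap_nS_n$ has positive probability. Hence $\pi_n(E)=\mu(E\mid S_n)\to\mu(E\mid S_\infty)$, and the limit is countably additive. This gives (2).

Conversely, put $\beta_n=\rho_n/2$ at free dates and $\beta_n=\rho_n$ at the others. Let $b_n=\prod_{k<n}\beta_k$ and $b_\infty=\lim_nb_n$. Let $\nu_n$ be a measure on $\Sg$, concentrated on $S_n\setminus S_{n+1}$, that extends $(b_n\pi_n-b_{n+1}\pi_{n+1})|_{\Sg_n}$. If $b_\infty=0$, put $\nu_\infty=0$. If $b_\infty>0$, the first two alternatives in (2) fail, so $b_\infty\lim_n\pi_n$ has a Carath\'eodory extension $\nu_\infty$ to $\Sg$, which is concentrated on every $S_n$. In both cases, $\mu=\nu_\infty+\sum_k\nu_k$ satisfies, for $E\in\Sg_n$,
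\[
\mu(E\cap S_n)=\nu_\infty(E)+b_n\pi_n(E)-\lim_kb_k\pi_k(E)=b_n\pi_n(E).
\]
So $\mu$ is a common prior.
\end{proof}

Condition (2) matters even on countable spaces. It fails, while (1) holds, when $S_n=\W=\{1,2,\dots\}$, the $\sigma$-algebra $\Sg_n$ is generated by $\{1\},\dots,\{n\}$, and $\pi_n$ gives these singletons probability zero.

\section{Notes on Earlier Work}\label{s:lit}

The model, the notions of commensurability and extension consistency, and the splitting of a witness into a multiple of the posterior and a residual are all due to \citet{P}. The passage between bets and beliefs in Theorem \ref{t:main} follows his argument. His rule in turn builds on the reverse Bayesianism of \citet{KV}.

\citet{DZ} show that one probability arises from another by conditioning in some enlarged space exactly when their likelihood ratio is bounded, which is \textsc{f1}. \citet{Mol} obtains a corresponding result for distributions of posteriors on separable metric spaces. In those papers the modeler may add whatever states or signals are needed to hold the residual. Here the states and the new events are given, and this is the source of \textsc{f2} and of the role of tangibility.

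The measure theory draws on classical ideas. The trace construction in Lemma \ref{l:fa} is that of \citet{LM}. The proof of Theorem \ref{t:reg}(b) is the selection argument by which measures are extended from countably generated sub-$\sigma$-algebras; see \citet{Ers} and \citet{Lub}. Lemma \ref{l:tan} adapts the intersection numbers of \citet{Kel} to a given prior, and then passes to the countably additive part of \citet{YH}. The same two steps appear in the characterization of measure algebras, for which see \citet{Jech}.

The proof of Theorem \ref{t:imp} combines two standard tools, a coherent Aronszajn tree \citep{Kun} and the back-and-forth method for infinitary languages \citep{Karp,Dick}. I have not found the resulting impossibility theorem in the literature.

\begin{singlespace}
\end{singlespace}

\appendix
\section{Countable Axioms}\label{s:app}

Take $X=[0,1]$ and $u(x)=x$. A \emph{decision problem} is a tuple $(\W,\Sg_0,\Sg_1,\pi_0,\pi_1,\Nn)$ together with the preferences it induces. Variables range over states, events in $\Sg_1$, time 1 acts, and real numbers. The atomic formulas are equalities between variables, arbitrary relations among countably many real variables, and
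\[
\omega\in E,\qquad E\in\Sg_0,\qquad E\in\Nn,\qquad f(\omega)=x,\qquad\pi_t(E)=x,\qquad f\s_tg.
\]
The last two count as false when they are undefined. Formulas are built by negation, conjunction of any set of formulas, and existential quantification over countably many variables at once, subject to having only countably many free variables. A \emph{countable axiom} is a formula with no free variables. This is the language $L_{\infty\omega_1}$.

Write $\omega_1$ for the first uncountable ordinal. I use one fact, provable in ZFC: there are injections $e_\alpha:\alpha\to\mathbb N$, for $\alpha<\omega_1$, such that $e_\beta|_\alpha$ and $e_\alpha$ differ in only finitely many places whenever $\alpha<\beta$ \citep[proof of Theorem II.5.9]{Kun}.

\begin{proof}[Proof of Theorem \ref{t:imp}]
\emph{The two problems.} Let $R^+$ be the set of functions $s:\alpha\to\mathbb Z$, $\alpha<\omega_1$, that differ from zero in finitely many places. Let $R^-$ be the set of those that differ from $e_\alpha$ in finitely many places. Call these functions \emph{nodes}, and call $\alpha$ the \emph{height} of $s$. In either set, there are countably many nodes of each height, the restriction of a node to a smaller height is a node, and each node extends to every greater height. So the \emph{cone} $[s]$ of all nodes extending $s$ is uncountable.

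For $R\in\{R^+,R^-\}$, let $\W=R\cup\{a,b\}$, where $a$ and $b$ are two new states. Let $\Sg^\alpha$ be generated by the countable partition of $\W$ into $\{a\}$, $\{b\}$, the singletons of nodes of height below $\alpha$, and the cones of nodes of height $\alpha$. The $\Sg^\alpha$ increase with $\alpha$. Every countable subset of $\omega_1$ is bounded, so $\Sg_1=\bigcup_\alpha\Sg^\alpha$ is a $\sigma$-algebra, and it contains all countable sets.

Let $\Sg_0$ consist of the sets $F$ such that either $F\cap R$ is countable and $a\notin F$, or $R\setminus F$ is countable and $a\in F$. Define $\pi_0$ and $\pi_1$ by \eqref{e:two}, with evidence $S=\{a,b\}$. The prior extends to $\Sg_1$. Any witness has $\bar\pi(R)=\frac14$, as in Example \ref{e:meager}, and vanishes on the countable subsets of $R$.

\emph{EB holds for $R^+$.} Let $0_\alpha$ be the zero node of height $\alpha$. Put $\lambda(E)=1$ if $E$ contains $[0_\alpha]$ for some $\alpha$, and $\lambda(E)=0$ otherwise. On $\Sg^\alpha$, this is the point mass at the cell $[0_\alpha]$. Any countably many events lie in a single $\Sg^\alpha$, so $\lambda$ is a probability on $\Sg_1$. It is concentrated on $R^+$ and vanishes on countable sets. Hence $\frac14\delta_a+\frac12\delta_b+\frac14\lambda$ is a witness.

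\emph{EB fails for $R^-$.} Suppose $\bar\pi$ is a witness. For each $\alpha$, the countably many cones of height $\alpha$ have total mass $\frac14$, so there is a largest mass $m_\alpha>0$ among them. The numbers $m_\alpha$ are non-increasing. Their infimum $\varepsilon$ is positive, since otherwise there would be $\alpha_n$ with $m_{\alpha_n}\to0$, and any $\alpha$ above all the $\alpha_n$ would have $m_\alpha=0$.

Let $D_\alpha$ be the set of nodes of height $\alpha$ whose cones have mass at least $\varepsilon$. It is finite and non-empty, and restriction maps $D_\beta$ into $D_\alpha$ for $\alpha<\beta$. By compactness of $\prod_\alpha D_\alpha$, there is $\zeta:\omega_1\to\mathbb Z$ with $\zeta|_\alpha\in D_\alpha$ for all $\alpha$. This function takes some value infinitely often, and hence infinitely often below some $\alpha<\omega_1$. But $\zeta|_\alpha$ differs from the injection $e_\alpha$ in only finitely many places, a contradiction.

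\emph{The problems satisfy the same countable axioms.} The objects of \emph{stage} $\alpha$ are the states $a$ and $b$, the nodes of height below $\alpha$, the events in $\Sg^\alpha$, the $\Sg^\alpha$-measurable acts, and all real numbers. Any countably many objects belong to a common stage.

Fix a node $c\in R^-$ of height $\alpha$. The map $s\mapsto s+c|_{\operatorname{dom}s}$ is a bijection from the nodes of $R^+$ of height at most $\alpha$ onto those of $R^-$, and it preserves height and extension. It therefore matches the cells of the two partitions generating $\Sg^\alpha$. This induces a bijection $J_c$ between the stage $\alpha$ objects of the two problems that fixes $a$, $b$ and the real numbers.

The map $J_c$ preserves all atomic formulas. Membership, equality and the values of acts are preserved by construction. An event of $\Sg^\alpha$ is in $\Sg_0$ exactly when it contains either all or none of the following cells: $\{a\}$ and the cones of height $\alpha$. So $J_c$ preserves $\Sg_0$ and the time 0 acts. Probabilities, membership in $\Nn$, and expected utilities depend only on what happens at $a$ and $b$.

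If $c'\in R^-$ has height $\beta\geq\alpha$ and extends $c$, then $J_{c'}$ extends $J_c$. This is because each cone $[s]$ of height $\alpha$ is the union of the singletons of height below $\beta$ and the cones of height $\beta$ whose nodes extend $s$, and this relation is preserved.

I now show, by induction on formulas and for all $c$ at once, that a formula holds of objects in the domain of $J_c$ if and only if it holds of their images. Atomic formulas have been dealt with, and negations and conjunctions are immediate. Suppose an existential formula holds in either problem. The countably many objects that make it true belong to some stage $\beta\ge\alpha$. Extend $c$ to a node $c'$ of height $\beta$, and carry these objects to the other problem by $J_{c'}$ or its inverse. By the induction hypothesis, the formula holds there too. Applying the claim to formulas without free variables completes the proof.
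\end{proof}

\end{document}
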